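\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}\newcommand{\A}{\mathbf A}\newcommand{\F}{\mathbf F}
\newcommand{\g}{\mathfrak g}\newcommand{\Gt}{\widetilde G}\newcommand{\Xt}{\widetilde X}
\newcommand{\cA}{\mathscr A}\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}\newcommand{\cH}{\mathscr H}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}[1]{\left\|#1\right\|}\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Limit distributions of generic adelic translates]{Limit distributions of generic adelic translates\\ of possibly irrational pieces,\\ and Galois orbits in isogeny classes}
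\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit distribution of almost all translates of an orbit of a compact subgroup $U$ of $G(\A_f)$ in the adelic homogeneous space of an absolutely simple group $G$. The translating elements may involve arbitrary primes. The group $U$ need not be rational, reductive or algebraic: only a lower bound on its size is assumed. As an application, for every principally polarised abelian variety over a finitely generated field of characteristic zero, the Galois orbits of almost all its quotients by Lagrangian subgroups of level $N$ equidistribute in the moduli space as $N\to\infty$. The Mumford--Tate conjecture is not assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Galois conjugates of a point in a Hecke orbit form a translate of a fixed compact piece of a homogeneous space. That piece is an orbit of the image $U$ of an adelic Galois representation. The Mumford--Tate conjecture predicts that the $p$-adic components of $U$ are open in a single group defined over $\Q$. As long as this is unknown, one has to translate orbits of possibly irrational groups.

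Richard and Zamojski \cite{RZ} classified the limits of such translates at a fixed finite set $S$ of places, extending \cite{EMS}. Richard and Yafaev \cite{RY1} deduced the limit distributions of Galois orbits in $S$-Hecke orbits. For abelian varieties, this covers the isogenies whose degree has all its prime factors in $S$. The restriction is built into the method, because Ratner's theorems need unipotent invariance at a fixed place. For isogenies of growing prime degree, the method produces no such invariance.

In this article we remove the restriction to $S$, at the cost of discarding a proportion of the translates which tends to zero. Ratner's theorems play no part. They are replaced by a rigidity property of the action of the discrete group $G(\Q)$ on automorphic functions (Proposition~\ref{rigid}).

\subsection{Two particular cases}
The general results are in \S\ref{statements}. The following two cases need no preparation.

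\subsubsection{Isogeny classes}
Let $A$ be a principally polarised abelian variety of dimension $g\ge1$ over a finitely generated field $E\subset\C$. Let $\mathcal L_N$ be the set of isotropic subgroups of $A[N]$ isomorphic to $(\Z/N)^g$. For $C\in\mathcal L_N$, let $\mu_C$ be the uniform probability on the $\Gal(\overline E/E)$-orbit of the point $A/C$ of the moduli space $\mathcal A_g(\C)$.

\begin{theorem}\label{isog}
There are subsets $\mathcal L'_N\subseteq\mathcal L_N$, with $\#\mathcal L'_N/\#\mathcal L_N\to1$ as $N\to\infty$, such that for every choice of $C_N\in\mathcal L'_N$ the measures $\mu_{C_N}$ converge to the canonical probability on $\mathcal A_g(\C)$.
\end{theorem}

There is no hypothesis on $A$, and $N$ runs through all positive integers, including the primes.

\subsubsection{Arbitrary weights on a Hecke orbit}
At prime level, no group structure is needed. Fix $1\le e<d$ and a lattice $\Delta$ in $\R^d$. Let $\mathrm{Gr}_p$ be the set of $e$-dimensional subspaces $W$ of $\Delta/p\Delta$, and let $\Delta_W\subset\Delta$ be the inverse image of $W$.

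\begin{theorem}\label{latt}
Let $f$ be a continuous compactly supported function on the space of lattices up to scaling, with mean $\int f$, and let $\eps,\eta>0$. If the prime $p$ is large enough, then for every function $\varphi$ on $\mathrm{Gr}_p$ with $|\varphi|\le1$, the inequality
\[
\Bigl|\frac1{\#\mathrm{Gr}_p}\sum_{W\in\mathrm{Gr}_p}\Bigl(f(\Delta_{hW})-\int f\Bigr)\varphi(W)\Bigr|<\eta
\]
holds for all $h\in\PGL(\Delta/p\Delta)$ with fewer than $p^\eps$ exceptions.
\end{theorem}

The group has about $p^{d^2-1}$ elements. It follows, for instance, that subsets of $\mathrm{Gr}_p$ of density bounded below give equidistributed lattices as soon as their stabilisers have $p^\eps$ elements.

\subsection{Credits}
The problem and its formulation come from \cite{RZ}. Several ideas in the proof have well-known ancestors. Fouvry, Kowalski and Michel \cite{FKM} showed by amplification that a trace function modulo $p$ does not correlate with modular forms if it is nearly orthogonal to its $\PGL_2$-translates. The criterion of Bourgain, Sarnak and Ziegler \cite{BSZ} has the same shape. Proposition~\ref{rigid} is a statement of this kind for all simple groups, with an arbitrary proper algebraic subgroup of exceptions.

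The thickening in Lemma~\ref{thicken} goes back to Margulis. We use ultraproducts of finite fields as in Hrushovski \cite{Hr} and Breuillard, Green and Tao \cite{BGT}. Appendix~\ref{appA} is the method of Bourgain and Gamburd \cite{BG}.

\section{Setting}

\subsection{The adelic setting}\label{setting}
Let $G$ be an absolutely simple adjoint group over $\Q$, and $\Gt$ its simply connected cover. We view $G$ inside $\mathrm{GL}(\g)$, where $\g$ is its Lie algebra, and we fix a lattice $\g(\Z)$. Let $K_p$ be the stabiliser of $\g(\Z_p)$ in $G(\Q_p)$. Let $K_p(m)$ be the kernel of reduction modulo $p^m$, and put $K=\prod_pK_p$.

The following facts hold for large $p$. We have $K_p/K_p(1)=G(\F_p)$, and $K_p(m-1)/K_p(m)\simeq\g(\F_p)$ for $m\ge2$. The image $G(\F_p)^+$ of $\Gt(\F_p)$ is a normal subgroup of bounded index in $G(\F_p)$. It is simple, is generated by elements of order $p$, and acts irreducibly on $\g(\F_p)$.

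Put
\[
X=G(\A)/G(\Q),\qquad \Gamma=\Gt(\Q),\qquad \Xt=\Gt(\A)/\Gamma .
\]
Both spaces carry invariant probabilities. Let $\mu_X$ be that of $X$, and let $x_0$ be the base point of $X$. Groups act on functions by $(gf)(x)=f(g^{-1}x)$.

The image $G^+$ of $\Gt(\A)$ in $G(\A)$ contains all commutators. By the finiteness of class numbers,
\begin{equation}\label{cocompact}
G(\A)=G^+\,\Omega_0\,G(\Q)\quad\text{for some compact set }\Omega_0 .
\end{equation}
Let $\mu^+_{x_0}$ be the image in $X$ of the invariant probability on $\Xt$. For $x=gx_0$, the measure $\mu_x^+=g\cdot\mu^+_{x_0}$ is the $G^+$-invariant probability on $G^+x$. We write $f^\natural(x)=\mu_x^+(f)$. Thus $f^\natural$ is the orthogonal projection of $f$ on the $G^+$-invariant functions.

Let $\cC$ be the algebra of bounded, uniformly continuous functions on $X$ which are invariant under some open subgroup of $G(\A_f)$. It is stable under $G(\A)$ and under $\natural$, and its uniform closure contains $C_c(X)$. We put $\cC_0=\{f\in\cC: f^\natural=0\}$.

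\subsection{Sequences of probabilities}
Compact groups are given their Haar probabilities. Let $U$ be a compact subgroup of $G(\A_f)$, and let $x\in X$. We denote by $\mu_{U,x}$ the image of the Haar probability of $U$ under $u\mapsto ux$. We study the translates $g\cdot\mu_{U,x}$ as $g\to\infty$ in $G(\A_f)$.

\subsection{The thickness hypothesis}
Put $U_p=U\cap K_p$. We call $U$ \emph{thick} if the following conditions hold.
\begin{enumerate}
\item[(T1)] The group $U_p$ is infinite for every $p$.
\item[(T2)] There is $\eps>0$ such that, for all large $p$, the image of $U_p$ in $G(\F_p)$ has at least $p^\eps$ elements.
\item[(T3)] For all large $p$, the group $U_p$ meets $K_p(1)\smallsetminus K_p(2)$.
\end{enumerate}
No relation between different primes is required. For example, one may take for $U_p$ any $K_p$-conjugate of the integral points of a fixed non-trivial $\Q$-torus, with the conjugates chosen independently.

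\subsection{An important special case}\label{galois}
Let $(G,\mathcal D)$ be a Shimura datum of abelian type, and $K'$ a compact open subgroup of $G(\A_f)$. Let $s=[h,1]$ be a point of
\[
\mathrm{Sh}=G(\Q)\backslash\mathcal D\times G(\A_f)/K' .
\]
For a large enough finitely generated field $E\subset\C$, there is a continuous representation $\rho:\Gal(\overline E/E)\to K'$ such that $\sigma[h,g]=[h,\rho(\sigma)g]$ for all $g\in G(\A_f)$ (see \cite[\S2]{RY2}). Its image $U$ is thick, whatever the point $s$. We check this in Appendix~\ref{appB}.

\subsection{Results from automorphic theory}\label{auto}
We use three published results.
\begin{enumerate}
\item[(A1)] \emph{Adelic mixing} \cite{GMO}, building on \cite{COU}. Let $H$ be $G$ or $\Gt$, and let $f\in L^2(H(\A)/H(\Q))$ be orthogonal to the $\Gt(\A)$-invariant functions. Then $\langle gf,f\rangle\to0$ as $g\to\infty$ in $H(\A)$.
\item[(A2)] \emph{Langlands' spectral decomposition} \cite{La,MW}. The space $L^2(\Xt)$ embeds in a countable sum of direct integrals $\int_{i\mathfrak a_P^*}^{\oplus}\mathrm{Ind}_P(\sigma\otimes e^\lambda)\,d\lambda$. Here $P$ is a parabolic $\Q$-subgroup, $\sigma$ is an irreducible unitary representation of the adelic Levi quotient, and $\dim\mathfrak a_P\le\operatorname{rank}G$.
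\item[(A3)] \emph{The spherical Plancherel formula} \cite{Mac}. If $\Gt$ is split over $\Q_q$, its spherical Plancherel measure has a density with respect to Haar measure on the compact torus of tempered Satake parameters.
\end{enumerate}

\section{Statements}\label{statements}

\subsection{Main Theorem with comments}

\begin{theorem}[Generic adelic translates]\label{main}
Let $U$ be a thick compact subgroup of $G(\A_f)$, and $K'$ a compact open subgroup of $G(\A_f)$.
\begin{enumerate}
\item \textbf{Convergence in mean.} For $f\in C_c(X)$ and a compact set $\Omega\subset X$,
\begin{equation}\label{mean}
\sup_{x\in\Omega}\ \int_{K'}\Bigl|\int_U(f-f^\natural)(akux)\,du\Bigr|^2dk\longrightarrow0
\quad\text{as }a\to\infty\text{ in }G(\A_f).
\end{equation}
\item \textbf{Limit measures.} Fix $x\in X$. There are sets $K'_a\subseteq K'$, of measure tending to $1$ as $a\to\infty$, with the following property. If $a_n\to\infty$ and $g_n\in a_nK'_{a_n}$, then the sequence $g_n\cdot\mu_{U,x}$ is tight, and each of its limit points is of the form
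\begin{equation}\label{limit}
\mu_\infty=\int_U u\cdot\mu_y^+\,du\qquad\text{with }y\in X .
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{limit} has the shape of the limit formula of \cite{RZ}, with the largest possible group $G^+$ of invariance. In the language of that paper, generic translates do not focus.

Part (2) follows from part (1). Choose a dense sequence $(f^{(j)})$ in the unit ball of $C_c(X)$, and put
\[
D(g)=\sum_j2^{-j}\bigl|(g\cdot\mu_{U,x})(f^{(j)}-f^{(j)\natural})\bigr|^2,\qquad \delta(a)=\int_{K'}D(ak)\,dk .
\]
Then $\delta(a)\to0$, and we take $K'_a=\{k: D(ak)\le\delta(a)^{1/2}\}$. It remains to note two facts. We have $\mu^+_{gux}=u\cdot\mu^+_{gx}$, because $G^+$ contains the commutators. By \eqref{cocompact}, the measures $\mu_y^+$ form a compact set of probabilities.

Thickness alone does not allow one to take $K'_a=K'$. For instance, if $U$ lies in a Borel subgroup and $a$ contracts it, then $a\cdot\mu_{U,x}$ is carried by a single $K$-orbit.

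\subsection{Context}
The theorem of \cite{RZ} applies to every analytically stable sequence, for a reductive group, at finitely many places. Theorem~\ref{main} applies to almost every sequence, at all places at once, and assumes neither reductivity nor stability. Neither result contains the other.

When $U$ is open, Theorem~\ref{main} is the equidistribution of Hecke points \cite{COU}, which Pink \cite{Pi} applied to Galois generic points. For elliptic curves, Richard \cite{Ri} treated the full isogeny class. Richard and Yafaev \cite{RY2} determined the Zariski closures of subsets of full Hecke orbits in abelian type, by a method which does not give distribution. We know of no earlier equidistribution result for Galois orbits that allows an arbitrary abelian variety and arbitrary degrees.

Take for $\varphi$ in Theorem~\ref{latt} a function of the lattice $\Delta_W$. One finds that the pairs $(\Delta_W,\Delta_{hW})$ equidistribute jointly, apart from the stated exceptions. This is a mixing property of the kind studied by Blomer and Michel \cite{BM} and Assing \cite{As}, who consider individual elements $h$ of the diagonal torus of $\PGL_2$.

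Our results fall short of the full problem in two ways. For a Hodge generic $A$, one expects Theorem~\ref{isog} to hold with $\mathcal L'_N=\mathcal L_N$, and we do not prove this. Our proof also gives no rate of convergence.

\subsection{Complements}

\subsubsection{Arbitrary sets at depth one}
The \emph{depth} of $a\in G(\Q_p)\smallsetminus K_p$ is the least $m\ge1$ such that $aK_p(m)a^{-1}\subseteq K_p$. If $f$ is $K_p$-invariant, then $f(akx)$ depends only on $k$ modulo $K_p(m)$.

\begin{theorem}\label{sets}
Let $f\in\cC_0$, let $\Omega\subset X$ be compact, and let $\eps,\eta>0$. The following holds for all large $p$. For every $a\in G(\Q_p)$ of depth one, every $x\in\Omega$ and every $\varphi\in L^2(K_p)$ of norm at most $1$,
\[
\#\Bigl\{h\in G(\F_p):\ \Bigl|\int_{K_p}f(akhx)\,\overline{\varphi(k)}\,dk\Bigr|\ge\eta\Bigr\}<p^\eps .
\]
\end{theorem}

Theorem~\ref{latt} is the case where $G=\PGL_d$, $K=\PGL_d(\widehat\Z)$, and $a$ is diagonal with entries $1$ and $p^{-1}$. Indeed $K\backslash X$ is then the space of lattices, and $f^\natural$ is constant for $K$-invariant $f$.

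\subsubsection{Galois orbits}
Keep the notation of \S\ref{galois}. For $f\in C_c(\mathrm{Sh})$, let $f^\natural$ be the function whose value on each connected component is the mean of $f$ on that component. For $g\in G(\A_f)$, let $\mu_g$ be the uniform probability on the Galois orbit of $[h,g]$.

\begin{corollary}\label{shimura}
For every $f\in C_c(\mathrm{Sh})$, the average of $|\mu_g(f-f^\natural)|^2$ over $g\in K'aK'/K'$ tends to $0$ as $a\to\infty$ in $G(\A_f)$.
\end{corollary}

\begin{proof}
Consider the proper map $X\to\mathrm{Sh}$ given by $gx_0\mapsto[g_\infty^{-1}h,g_f^{-1}]$. It sends $g^{-1}\cdot\mu_{U,x_0}$ to $\mu_g$ for $g\in G(\A_f)$. By strong approximation, it sends each $\mu_y^+$ to the canonical probability of the component containing the image of $y$. Now apply \eqref{mean} to $a^{-1}$.
\end{proof}

Theorem~\ref{isog} follows by taking $G=\mathrm{PGSp}_{2g}$, $K'=G(\widehat\Z)$ and $a=\mathrm{diag}(1_g,N1_g)$, and choosing $\mathcal L'_N$ as we chose $K'_a$. The field $E$ may have been replaced by a finite extension in \S\ref{galois}. This is harmless, since averaging over a larger group of permutations of $\mathcal L_N$ does not increase the mean square.

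\section{Proof of Theorems~\ref{main} and~\ref{sets}}

\subsection{Notations and ultraproducts}\label{ultra}
A compact group acts on its $L^2$ space by $R(h)\varphi(k)=\varphi(kh)$. For a probability $\nu$ we put $R(\nu)=\int R(h)\,d\nu(h)$. Its adjoint is $R(\check\nu)$, where $\check\nu$ is the image of $\nu$ under inversion. For a closed subgroup $C$, we write $R(C)$ for the projection on the $C$-invariant vectors.

We fix a non-principal ultrafilter on the positive integers, and ``most $n$'' refers to it. Given primes $p_n\to\infty$, the ultraproduct $\F$ of the fields $\F_{p_n}$ has characteristic zero. A locally closed $\F$-subvariety $V$ of an affine space is given by a sequence of $\F_{p_n}$-varieties $V_n$, defined by equations and inequations of bounded number and degree. The set $V(\F)$ is the ultraproduct of the sets $V_n(\F_{p_n})$.

A \emph{measure on $V$} is a sequence $\nu=(\nu_n)$ of probabilities on the sets $V_n(\F_{p_n})$. A sequence $t_n\ge0$ is \emph{negligible} if there is $\delta>0$ such that $t_n\le p_n^{-\delta}$ for most $n$. When $V$ is geometrically irreducible, we call $\nu$ \emph{generic} if $\nu_n(Z_n)$ is negligible for every proper closed $\F$-subvariety $Z$ of $V$.

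\subsection{Structure of the proof}
We first reduce to translates at a single prime $p_n$. The case where $p_n$ is constant is elementary and is postponed.

When $p_n\to\infty$, we restrict automorphic functions to Hecke orbits. This embeds them, $\Gamma$-equivariantly, in an ultraproduct $\cH$ of spaces of functions on finite groups. We attach to each connected algebraic subgroup $M$ over $\F$ a projection $P_M$ of $\cH$, and we must show that $P_M$ kills automorphic functions when $M\ne1$.

Take a counterexample $M$ of maximal dimension. The projections attached to its distinct $\Gamma$-conjugates are then orthogonal on automorphic functions. Proposition~\ref{rigid} shows that this is incompatible with the Hecke spectrum being finite-dimensional.

\subsection{Main part of the proof}

\subsubsection{Reduction to one prime}
By uniform approximation, it suffices to prove \eqref{mean} with $f-f^\natural$ replaced by a function $f\in\cC_0$. We may take $K'=K$, since $K'$ is covered by finitely many cosets $k_iK$ and we may replace $a$ by $ak_i$. We claim that it is then enough to prove the following.

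\begin{proposition}\label{local}
Let $p_n$ be primes, and let $a_n\in G(\Q_{p_n})$ tend to infinity in $G(\A)$. For $f\in\cC_0$, the functions
\[
\Psi_n(y)=\int_{K_{p_n}}\Bigl|\int_{U_{p_n}}f(a_nkvy)\,dv\Bigr|^2dk
\]
tend to $0$ uniformly on compact subsets of $X$.
\end{proposition}

Let $b_n\to\infty$ in $G(\A_f)$ and $x_n\in\Omega$. Along a subsequence, there are primes $p_n$ such that the $p_n$-component $a_n$ of $b_n$ tends to infinity in $G(\A)$. Write $g'$ for the element $g$ with its $p_n$-component removed. Since $U_{p_n}\subseteq U$, Jensen's inequality gives
\[
\int_K\Bigl|\int_Uf(b_nkux_n)\,du\Bigr|^2dk\le\int_U\int_K\Psi_n(b_n'k'ux_n)\,dk\,du .
\]
The $\Psi_n$ are uniformly bounded. So it remains to see that the laws of the random points $b_n'k'z$, for $z\in U\Omega$, form a tight family.

Let $\beta$ be uniformly distributed in a compact neighbourhood $B_\infty$ of $1$ in $G(\R)$. The law of $\beta kz$ is at most a constant multiple of $\mu_X$, uniformly in $z$. Hence so is the law of $b_n'\beta kz$, with the same constant. This point differs from $b_n'k'z$ by an element of the compact set $B_\infty K$. Tightness follows, and the claim is proved.

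To prove Proposition~\ref{local} we may pass to subsequences. The case of a constant prime is Lemma~\ref{fixed}. From now on $p_n\to\infty$ and $a_n\notin K_{p_n}$. Let $m_n$ be the depth of $a_n$. We may assume that either all $m_n$ equal $1$ or all are at least $2$.

We may also assume, here and in Theorem~\ref{sets}, that the base point is $x_0$. Indeed, write the base points as $g_nx_0$ with $g_n\to g$. The $p_n$-component $\kappa_n$ of $g_n$ eventually lies in $K_{p_n}$, and $g_n'\to g$. We replace $f$ by $g^{-1}f$ and $a_n$ by $a_n\kappa_n$, and we conjugate all the data on $K_{p_n}$ by $\kappa_n$. This preserves (T2) and (T3), and the error tends to zero uniformly.

\subsubsection{Automorphic functions inside the ultraproduct}
Put $Q_n=K_{p_n}/K_{p_n}(m_n)$. Let $\cH$ be the Hilbert space ultraproduct of the spaces $L^2(Q_n)$. Sequences of elements of $Q_n$, and of probabilities on $Q_n$, act on $\cH$ through $R$. In particular $\Gamma$ acts, since each of its elements maps into $K_{p_n}$ for large $n$. For $f\in\cC$, let
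\[
Jf\in\cH\quad\text{be the class of the functions}\quad k\mapsto f(a_nkx_0).
\]

Let $C_n$ be the inverse image of $G(\F_{p_n})^+$ if $m_n=1$, and let $C_n=K_{p_n}(m_n-1)$ otherwise. Then $C_n\not\subseteq a_n^{-1}K_{p_n}a_n$. For $m_n\ge2$ this is the definition of depth. For $m_n=1$, the only lattices stable under $C_n$ are the multiples of $\g(\Z_{p_n})$, by irreducibility. The inclusion would therefore force $a_n\in K_{p_n}$, as $\det a_n=1$.

The image of $C_n$ in $Q_n$ is generated by elements of order $p_n$, so its proper subgroups have index at least $p_n$. Thus $a_nca_n^{-1}\notin K_{p_n}$ for all $c\in C_n$ outside a set of measure at most $1/p_n$. Lemma~\ref{thicken} gives
\begin{equation}\label{top}
\Bigl\|\,k\mapsto\int_{C_n}f(a_nkcx_0)\,dc\,\Bigr\|_{L^2(K_{p_n})}\longrightarrow0\qquad(f\in\cC_0).
\end{equation}

Now let $f\in\cC$. For large $n$ we have $f^\natural(a_nkx_0)=f^\natural(ka_nx_0)=f^\natural(a_nx_0)$ for all $k\in K_{p_n}$. By \eqref{cocompact}, we may assume that $a_nx_0\in G^+\omega_nx_0$ with $\omega_n\to\omega$. Put $\mu=\omega\cdot\mu_{x_0}^+$. Applying \eqref{top} to $f-f^\natural$, we get
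\[
\int_{K_{p_n}}f(a_nkx_0)\,dk\longrightarrow\mu(f).
\]
Applied to $|f|^2$, this shows that $J$ extends to an isometry $L^2(X,\mu)\to\cH$. We restrict $J$ to the space $\cA$ of functions of mean zero in $L^2(X,\mu)$. This space is the closure of $\cC_0$, and it is a unitary representation of $\Gt(\A)$.

An element $\gamma\in\Gamma$ fixes $x_0$, so $\gamma_{p_n}x_0=\gamma'^{-1}x_0$. For large $n$, the function $f$ is invariant under $\gamma_{p_n}$, and hence
\[
f(a_nk\gamma_{p_n}x_0)=f(\gamma'^{-1}a_nkx_0)=f(\gamma^{-1}a_nkx_0).
\]
In other words,
\begin{equation}\label{equiv}
R(\gamma)Jf=J(\gamma f)\qquad(\gamma\in\Gamma,\ f\in\cA).
\end{equation}

\subsubsection{Descending induction on subgroups}
If $m_n=1$, put $H=G_\F$, and let $\mathscr M$ be the set of its non-trivial connected $\F$-subgroups. If $m_n\ge2$, put $H=\g_\F$, and let $\mathscr M$ be the set of its non-zero subspaces. In both cases $\Gt$ acts on $H$, and $H$ is the only $\Gt$-stable member of $\mathscr M$. Write $M\vee M'$ for the member generated by $M$ and $M'$.

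\begin{proposition}\label{induction}
Let $(P_M)_{M\in\mathscr M}$ be orthogonal projections of $\cH$ such that
\begin{enumerate}
\item[(P1)] $R(\gamma)P_MR(\gamma)^{-1}=P_{\gamma M}$ for $\gamma\in\Gamma$;
\item[(P2)] $P_{M'}P_M$ vanishes on $\ker P_{M\vee M'}$;
\item[(P3)] $P_HJ=0$.
\end{enumerate}
Then $P_MJ=0$ for every $M\in\mathscr M$.
\end{proposition}

\begin{proof}
Suppose not, and take $M$ of maximal dimension with $P_MJ\ne0$. By (P3) we have $M\ne H$. Hence the stabiliser $\Lambda$ of $M$ in $\Gamma$ is not Zariski dense in $\Gt$. The operator $T=J^*P_MJ$ on $\cA$ is positive and non-zero. By (P1) and \eqref{equiv}, we have $\gamma T\gamma^{-1}=J^*P_{\gamma M}J$. In particular $T$ commutes with $\Lambda$.

If $\gamma_1\Lambda\ne\gamma_2\Lambda$, then $\gamma_1M\vee\gamma_2M$ has larger dimension than $M$, so its projection kills $J\cA$. By (P2), for each $f\in\cA$, the vectors $P_{\gamma M}Jf$ with $\gamma\in\Gamma/\Lambda$ are pairwise orthogonal. Bessel's inequality gives
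\[
\sum_{\gamma\in\Gamma/\Lambda}\langle\gamma T\gamma^{-1}f,f\rangle=\sum_{\gamma\in\Gamma/\Lambda}\Nm{P_{\gamma M}Jf}^2\le\Nm f^2 .
\]
Proposition~\ref{rigid} now gives $T=0$, a contradiction.
\end{proof}

\subsubsection{Depth at least two}
Identify $\g(\F_{p_n})$ with the image of $C_n$ in $Q_n$. A subspace $M$ of $\g_\F$ is given by subspaces $M_n$ of $\g(\F_{p_n})$. Let $P_M$ be the operator defined by the projections $R(M_n)$. Property (P1) is clear. Property (P2) holds because $P_{M'}P_M=P_{M+M'}$, and (P3) is \eqref{top}.

By (T3) there is $v_n\in U_{p_n}$ in $K_{p_n}(1)\smallsetminus K_{p_n}(2)$. Its power of exponent $p_n^{m_n-2}$ generates a line $M_n$ of $\g(\F_{p_n})$, and $R(U_{p_n})=R(U_{p_n})R(M_n)$ on $L^2(Q_n)$. Proposition~\ref{induction} gives $P_MJf=0$, so $\Psi_n(x_0)\to0$ along the ultrafilter. As the same argument applies to any subsequence, Proposition~\ref{local} holds in this case.

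\subsubsection{Depth one}
Now $Q_n=G(\F_{p_n})$. Let $P_M$ be the projection on the closed span of the spaces $R(\nu)\cH$, where $\nu$ runs through the generic measures on $M$. Lemma~\ref{generic} has two consequences. First, $\ker P_M$ is the common kernel of these operators $R(\nu)$. Second, $P_M$ commutes with $R(\xi)$ for every measure $\xi$ on $M$. Property (P1) is clear.

We check (P2). Put $M''=M\vee M'$ and $\mathscr N=\ker P_{M''}$. Let $\nu$ and $\nu'$ be generic on $M$ and $M'$, and put $\Theta=R(\check\nu'*\nu)$. For large $r$, the product map $(M\times M'\times M'\times M)^r\to M''$ is dominant. By Lemma~\ref{generic}, the operator $(\Theta^*\Theta)^r$ comes from a generic measure on $M''$. So it vanishes on $\mathscr N$, and therefore $\Theta$ does too.

The projection $P_{M''}$ commutes with the operators $R(\nu)$, and hence with $P_M$. For $\varphi\in\mathscr N$, the vector $P_M\varphi=(1-P_{M''})P_M\varphi$ is thus a limit of sums of vectors $R(\nu)\psi$ with $\psi\in\mathscr N$. We have just seen that every $R(\check\nu')$ kills such vectors. So $P_{M'}P_M\varphi=0$.

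We check (P3). Let $\nu$ be generic on $G_\F$. Split $\nu_n$ along the boundedly many cosets of $G(\F_{p_n})^+$, and discard the pieces whose mass tends to zero along the ultrafilter. Each remaining piece is generic after normalisation. After a left translation, we may thus assume that $\nu_n$ is carried by $G(\F_{p_n})^+$.

For each $n$, choose a coset of a proper subgroup of $G(\F_{p_n})^+$ of largest mass. By Proposition~\ref{expansion}(1), these cosets lie in subvarieties $Z_n$ which define a proper closed subvariety of $G_\F$. Their mass is therefore negligible. By Proposition~\ref{expansion}(2), the norm of $R(\nu_n)-R(C_n)$ tends to zero along the ultrafilter. With \eqref{top}, this gives $R(\nu)J=0$, which is (P3).

Proposition~\ref{induction} now yields
\begin{equation}\label{kill}
R(\nu)J=0\quad\text{for every generic measure $\nu$ on every }M\in\mathscr M .
\end{equation}

\subsubsection{Conclusion}
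Suppose that Theorem~\ref{sets} fails along primes $p_n\to\infty$, with functions $\varphi_n$. We may project $\varphi_n$ to $L^2(Q_n)$. Write $f_n(k)=f(a_nkx_0)$. After multiplying $\varphi_n$ by a fourth root of unity, we find sets $B_n\subseteq G(\F_{p_n})$ such that
\begin{equation}\label{bad}
\#B_n\ge p_n^\eps/4,\qquad\operatorname{Re}\langle R(h)f_n,\varphi_n\rangle\ge\eta/2\quad\text{for all }h\in B_n .
\end{equation}

Call a closed $\F$-subvariety $V$ of $G_\F$ \emph{rich} if there is $\delta>0$ such that $\#(B_n\cap V_n)\ge p_n^\delta$ for most $n$. The variety $G_\F$ is rich, so there is a minimal rich $V$. It has positive dimension. By minimality, it is irreducible and $V(\F)$ is Zariski dense in it, so it is geometrically irreducible. Again by minimality, the uniform probabilities on the sets $B_n\cap V_n$ form a generic measure $\nu$ on $V$.

The algebraic subgroup $M$ generated by $V^{-1}V$ is connected, non-trivial and defined over $\F$. The product map $(V^{-1}\times V)^r\to M$ is dominant for large $r$ \cite[2.2]{Bo}. So $(\check\nu*\nu)^{*r}$ is generic on $M$. By \eqref{kill} we have $(R(\nu)^*R(\nu))^rJf=0$, and hence $R(\nu)Jf=0$. This contradicts \eqref{bad}, and Theorem~\ref{sets} is proved.

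Finally, take for $\varphi_n$ a fixed multiple of $R(U_{p_n})f_n$. For every $h\in U_{p_n}$, we have
\[
\langle R(h)f_n,R(U_{p_n})f_n\rangle=\Psi_n(x_0).
\]
Condition (T2) and Theorem~\ref{sets} force $\Psi_n(x_0)\to0$. This proves Proposition~\ref{local} at depth one, and with it Theorem~\ref{main}, subject to the postponed statements. \qed

\subsection{Postponed statements}

\subsubsection{Rigidity of automorphic functions under $\Gamma$}
Recall that $\cA$ is a $\Gt(\A)$-invariant subspace of $L^2(X,\mu)$, where $\mu=\omega\cdot\mu_{x_0}^+$.

\begin{proposition}\label{rigid}
Let $\Lambda$ be a subgroup of $\Gamma$ which is not Zariski dense in $\Gt$. Let $T$ be a bounded positive operator on $\cA$ which commutes with $\Lambda$ and satisfies
\[
\sum_{\gamma\in\Gamma/\Lambda}\langle\gamma T\gamma^{-1}f,f\rangle\le\Nm f^2\qquad\text{for all }f\in\cA .
\]
Then $T=0$.
\end{proposition}

\begin{proof}
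Let $\cB$ be the smallest closed $\Gt(\A)$-invariant subspace of $\cA$ containing the range of $T^{1/2}$. Suppose that $\cB\ne0$.

\emph{Step 1: a self-embedding.}
Let $Y=\Gt(\A)/\Lambda$, with the invariant measure that lifts the probability on $\Xt$. Identify $\cB\otimes L^2(Y)$ with the space of square-integrable maps $Y\to\cB$. For $f\in\cB$, put
\[
(\Phi f)(g\Lambda)=gT^{1/2}g^{-1}f .
\]
This is well defined because $T$ commutes with $\Lambda$. Unfolding gives
\[
\Nm{\Phi f}^2=\int_{\Xt}\ \sum_{\gamma\in\Gamma/\Lambda}\langle\gamma T\gamma^{-1}g^{-1}f,\ g^{-1}f\rangle\,dg\le\Nm f^2 .
\]
We have $\Phi(hf)(y)=h\bigl((\Phi f)(h^{-1}y)\bigr)$ for $h\in\Gt(\A)$. So $\Phi:\cB\to\cB\otimes L^2(Y)$ is a bounded intertwining operator.

It is injective. If $\Phi f=0$, then $T^{1/2}g^{-1}f=0$ for all $g$ by continuity, and so $f\perp\cB$. The polar decomposition of $\Phi$ therefore gives an equivariant isometry. Iterating it, we obtain equivariant isometric embeddings
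\begin{equation}\label{iterate}
\cB\hookrightarrow\cB\otimes L^2(Y^r)\qquad\text{for every }r\ge1 .
\end{equation}

\emph{Step 2: the action on $Y^r$ is almost everywhere proper.}
By Chevalley's theorem, the Zariski closure of $\Lambda$ is the stabiliser of a line $\ell$ in a $\Q$-representation $W$ of $\Gt$. We may assume that the orbit of $\ell$ spans $W$. The morphism $\Gt\to\PGL(W)$ is non-trivial, so its kernel is finite. Hence it is proper on $\Q_q$-points for every prime $q$.

Take $r=\dim W+1$. The orbit of $\ell$ is irreducible and spans $W$. So the tuples $(g_1,\dots,g_r)$ for which the lines $g_i\ell$ form a projective frame make up a non-empty Zariski open subset of $\Gt^r$. The group $\PGL(W)$ acts simply transitively on frames.

Let $S$ be a finite set of primes, and put $\Gt_S=\prod_{q\in S}\Gt(\Q_q)$. Taking components at $S$ and applying them to $\ell$, we get a $\Gt_S$-equivariant measurable map
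\[
\theta:Y^r\longrightarrow\prod_{q\in S}\PGL(W)(\Q_q),
\]
defined almost everywhere. The vectors of $\cB\otimes L^2(Y^r)$ supported on the inverse image of a compact set are dense. By properness, their matrix coefficients have compact support on $\Gt_S$.

\emph{Step 3: two incompatible spectral measures.}
Choose $f\ne0$ in $\cB$ fixed by an open subgroup of $\Gt(\A_f)$. Choose $S$ with $\#S>\operatorname{rank}G$, consisting of large primes $q$ at which $G$ is split, $\omega_q\in K_q$, and $\Gt(\Z_q)$ fixes $f$. For $q\in S$, let $\tau_q$ be a self-adjoint non-scalar element of the spherical Hecke algebra at $q$. Every vector fixed by $\prod_{q\in S}\Gt(\Z_q)$, in any unitary representation of $\Gt_S$, has a joint spectral measure on $\R^S$ for the operators $\tau_q$.

Suppose that the diagonal matrix coefficient of such a vector has compact support. By the Plancherel formula (A3), its spectral measure is the image of an absolutely continuous measure on a product of compact tori. The map is given by one non-constant trigonometric polynomial on each factor. So the spectral measure is absolutely continuous on $\R^S$.

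The vectors with absolutely continuous spectral measure form a closed subspace. By Step~2, this subspace contains all the fixed vectors of $\cB\otimes L^2(Y^r)$. By \eqref{iterate}, the spectral measure of $f$ is absolutely continuous.

On the other hand, $\cA$ embeds in $L^2(\Xt)$, with the action conjugated by $\omega$. This conjugation preserves the spherical Hecke algebras at $S$. On the fixed vectors of $\mathrm{Ind}_P(\sigma\otimes e^\lambda)$, each Hecke operator acts by a scalar which depends smoothly on $\lambda$. By (A2), the spectral measure of $f$ is carried by countably many smooth images of real vector spaces of dimension less than $\#S$. Their union is a null set of $\R^S$.

Hence $f=0$, a contradiction.
\end{proof}

\subsubsection{Thickening}

\begin{lemma}\label{thicken}
Let $p_n$ be primes, $a_n\in G(\Q_{p_n})$, and $C_n$ a closed normal subgroup of $K_{p_n}$. Suppose that $a_nca_n^{-1}\to\infty$ in $G(\A)$ in probability, for $c$ uniformly distributed in $C_n$. Let $f\in\cC_0$, and let $x_n$ stay in a compact set. Then the functions $k\mapsto\int_{C_n}f(a_nkcx_n)\,dc$ tend to $0$ in $L^2(K_{p_n})$.
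\end{lemma}

\begin{proof}
Put $\phi_n(y)=\int_{C_n}f(a_ncy)\,dc$. By normality, the function in the statement is $k\mapsto\phi_n(kx_n)$. By (A1),
\[
\Nm{\phi_n}_{L^2(X)}^2=\int_{C_n}\langle a_nca_n^{-1}f,f\rangle\,dc\longrightarrow0 .
\]

Let $\eta>0$. Choose a compact neighbourhood $B=B_\infty\times\prod_qB_q$ of $1$ in $G(\A)$, with $B_q\subseteq K_q$, such that $|f(by)-f(y)|\le\eta$ for all $b\in B$ and $y\in X$. Let $B'$ be $B$ without its factor at $p_n$. It commutes with $G(\Q_{p_n})$, so $|\phi_n(by)-\phi_n(y)|\le\eta$ for $b\in B'$.

We have $B\subseteq B'K_{p_n}\subseteq B_\infty K$. Hence the image under $g\mapsto gx_n$ of the normalised Haar measure on $B'K_{p_n}$ is at most $D^2\mu_X$, with $D$ independent of $n$. The norm in the statement is therefore at most $\eta+D\Nm{\phi_n}_{L^2(X)}$.
\end{proof}

\subsubsection{A fixed prime}

\begin{lemma}\label{fixed}
Proposition~\ref{local} holds when $p_n=p$ is constant.
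\end{lemma}

\begin{proof}
Let $x_n$ stay in a compact set, and put $f_n(k)=f(a_nkx_n)$. Along a subsequence, there are scalars $t_n,t_n'\to0$ such that $t_n\Ad(a_n)\to L$ and $t_n'\Ad(a_n)^{-1}\to L'$, where $L$ and $L'$ are non-zero endomorphisms of $\g(\Q_p)$. As $\g$ is irreducible, $L\Ad(c)L'\ne0$ for almost every $c\in K_p$. For such $c$ we have $a_nca_n^{-1}\to\infty$. So Lemma~\ref{thicken} applies to every open normal subgroup of $K_p$.

By (T1), the Lie algebra of $U_p$ contains an element $Z\ne0$. For $s\in\Q_p$ and large $n$, the element $v_n(s)=\exp(st_nZ)$ lies in $U_p$. The element $L\Ad(k)Z$ is nilpotent, being a limit of conjugates of $t_nZ$. It is non-zero for almost every $k$. Uniformly in $k\in K_p$,
\[
a_nk\,v_n(s)\,k^{-1}a_n^{-1}\longrightarrow w(s,k):=\exp\bigl(sL\Ad(k)Z\bigr).
\]

The function $\phi_{s,k}(y)=f(w(s,k)y)\overline{f(y)}$ belongs to $\cC$ and is locally constant in $k$. Apply Lemma~\ref{thicken} to the finitely many functions $\phi_{s,k}-\phi_{s,k}^\natural$, with $s$ fixed. We get
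\[
\limsup_n\bigl|\langle R(v_n(s))f_n,f_n\rangle\bigr|\le\delta(s):=\int_{K_p}\|\phi_{s,k}^\natural\|_\infty\,dk .
\]

By \eqref{cocompact}, every value of $\phi^\natural_{s,k}$ is a diagonal matrix coefficient of the pull-back to $\Xt$ of $g^{-1}f$, for some $g\in\Omega_0$. It is evaluated at a lift of $g^{-1}w(s,k)^{-1}g$. These pull-backs have mean zero and form a compact subset of $L^2(\Xt)$. So (A1) and dominated convergence show that $\delta(s)\to0$ as $s\to\infty$.

Given $r$, choose $s_1,\dots,s_r$ with $\delta(s_i-s_j)\le1/r$ for $i\ne j$. Then
\[
\limsup_n\Nm{R(U_p)f_n}^2\le\limsup_n\Bigl\|\frac1r\sum_iR(v_n(s_i))f_n\Bigr\|^2\le\frac{\Nm f_\infty^2+1}r .
\]
As $r$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection{Generic measures}

\begin{lemma}\label{generic}
A product of generic measures is generic. The image of a generic measure under a dominant $\F$-morphism is generic. If $\nu$ is generic on a connected group $M$, and $\xi$ is any measure on $M$, then $\check\nu$, $\xi*\nu$ and $\nu*\xi$ are generic.
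\end{lemma}

\begin{proof}
Let $\nu$ be generic on $V$, and let $(Z^b)_{b\in B}$ be an algebraic family of proper closed subvarieties of $V$. Then
\[
\max_{b\in B_n(\F_{p_n})}\nu_n(Z_n^b)\quad\text{is negligible,}
\]
because a sequence of maximisers defines a point of $B(\F)$. Applied to the translates of a subvariety of $M$, this proves the claims about $\xi*\nu$ and $\nu*\xi$.

Let $\nu'$ be generic on $V'$, and let $Z$ be a proper closed subvariety of $V'\times V$. The points of $V'$ over which the fibre of $Z$ is all of $V$ form a proper closed subvariety. The other fibres form a family as above. So $Z$ has negligible mass for $\nu'\times\nu$.

Finally, the inverse image of a proper closed subvariety under a dominant morphism is proper and closed. This covers images, and in particular $\check\nu$.
\end{proof}

\appendix

\section{A review of expansion in finite simple groups}\label{appA}

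\begin{proposition}\label{expansion}
Write $\Sigma=G(\F_p)^+$.
\begin{enumerate}
\item For large $p$, every proper subgroup of $\Sigma$ lies in the zero set of a polynomial over $\F_p$, of degree bounded in terms of $G$, which does not vanish identically on $G$.
\item For every $\delta>0$ there is $c>0$ such that the following holds for large $p$. Let $\nu$ be a probability on $\Sigma$ with $\nu(g\Sigma')\le p^{-\delta}$ for all $g$ and all proper subgroups $\Sigma'$. Then $\Nm{\pi(\nu)}\le p^{-c}$ for every non-trivial irreducible unitary representation $\pi$ of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The conditions on the polynomial are linear, so it suffices to find one over $\overline\F_p$. By Larsen and Pink \cite[Theorem~0.5]{LP}, a finite subgroup of $G(\overline\F_p)$ which lies in no proper subvariety of a certain bounded degree contains the derived group of the fixed points of a Frobenius map. Its order is then $\gg p^{\dim G}$. If it is contained in $\Sigma$, it has bounded index there, and so it equals $\Sigma$.

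(2) We use three facts. Norms are taken for counting measure, and $D\ge2$.
\begin{itemize}
\item The weighted Balog--Szemer\'edi--Gowers lemma \cite{BG,Tao}. If $\xi$ is a symmetric probability with $\Nm{\xi*\xi}_2\ge\Nm\xi_2/D$, then there are a $D^{O(1)}$-approximate subgroup $B$ and an element $g$ with $\xi(gB)\ge D^{-O(1)}$ and $D^{-O(1)}\le\#B\,\Nm\xi_2^2\le D^{O(1)}$.
\item The product theorem \cite{BGT,PS}. A $D$-approximate subgroup which generates $\Sigma$ has at most $D^{O(1)}$ or at least $D^{-O(1)}\#\Sigma$ elements.
\item The bound $\dim\pi\ge(p-1)/2$ \cite{LS}.
\end{itemize}

Let $\xi_j$ be the convolution power of $\check\nu*\nu$ of order $2^j$. It satisfies the same bound on cosets as $\nu$. In particular $\Nm{\xi_j}_2^2\le p^{-\delta}$. Take $D=p^\kappa$, with $\kappa$ small in terms of $\delta$ and $G$.

Suppose that $\Nm{\xi_j}_2^2\ge p^{1/2}/\#\Sigma$ and $\Nm{\xi_{j+1}}_2\ge\Nm{\xi_j}_2/D$. The set $B$ given by the first fact generates $\Sigma$, because $\xi_j(gB)>p^{-\delta}$. Its size lies between $p^\delta D^{-O(1)}$ and $p^{-1/2}D^{O(1)}\#\Sigma$, which contradicts the second fact.

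Hence $\Nm{\xi_j}_2^2\le p^{1/2}/\#\Sigma$ for some $j$ bounded in terms of $\delta$ and $G$. The Plancherel formula gives $\dim\pi\cdot\Nm{\pi(\nu)}^{2^{j+2}}\le p^{1/2}$, and the third fact concludes.
\end{proof}

\section{Galois images are thick}\label{appB}

Keep the notation of \S\ref{galois}. Let $M\subseteq G$ be the Mumford--Tate group of $h$. It is connected and non-trivial, and $U\subseteq M(\A_f)$. From Faltings' theorems, Richard and Yafaev deduce that points of adjoint Shimura varieties of abelian type have the \emph{uniform integral Tate property} \cite[Definition~2.1 and \S4]{RY2}. We need two parts of it.
\begin{enumerate}
\item[(a)] For every $p$, the intersection of $U_p$ with the neutral component of its Zariski closure has the same centraliser in $G_{\Q_p}$ as $M$.
\item[(b)] Let $D\ge1$, and let $p$ be large in terms of $D$. The reduction of any subgroup of index at most $D$ in $U_p$ has the same centraliser in $G_{\F_p}$ as $M_{\F_p}$.
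\end{enumerate}

\begin{proposition}
The group $U$ is thick.
\end{proposition}

\begin{proof}
If $U_p$ were finite, then (a) would make $M$ central, and hence trivial. This proves (T1).

Suppose that $M$ is not a torus, and let $p$ be large. If the reduction of $U_p$ had order prime to $p$, Jordan's theorem would give it an abelian subgroup $B$ of bounded index. As $B$ centralises itself, (b) shows that $B$ centralises $M_{\F_p}$. Then $M_{\F_p}$ centralises $B$, and (b) shows that $M_{\F_p}$ is commutative. This is false for large $p$.

So some $u\in U_p$ has order $p$ modulo $p$, which gives (T2). Write $u=1+Z$, with $Z$ nilpotent and non-zero modulo $p$. For $p\ge2\dim\g$, the binomial formula gives
\[
u^p\equiv1+p\bigl(Z-Z^2/2+Z^3/3-\cdots\bigr)\pmod{p^2},
\]
where the sum stops at degree $\dim\g-1$. The bracket is $Z$ times an invertible matrix, so it is non-zero modulo $p$. This gives (T3).

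Suppose now that $M$ is a torus. By the reciprocity law of the canonical model, there are a number field $E_0$ and a surjective morphism of tori $r:\mathrm{Res}_{E_0/\Q}\mathbf G_m\to M$ such that $U$ contains the image of an open subgroup of the finite id\`eles of $E_0$. The morphism $r$ has a section up to isogeny. So there is $c\ge1$ such that $U_p$ contains all $c$-th powers of $M(\Z_p)$ for large $p$. These have $\gg p$ distinct reductions, and they include $M(\Z_p)\cap K_p(1)$ when $p\nmid c$. This gives (T2) and (T3).
\end{proof}

\end{document}
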